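# Fine continuity of fine $p$-superminimizers on metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every fine $p$-superminimizer which is bounded from below, and in particular every bounded fine $p$-minimizer, has a finely continuous representative, $1<p<\infty$. This appears to be new already for the $p$-Laplace equation on unweighted $\mathbf R^n$. We also obtain a nonlinear version of Brelot's theorem on fine limits at boundary points, and a strong minimum principle which holds at every point of a fine domain. Finally, we prove that the fine topology is locally connected and that sets of capacity zero do not disconnect fine domains. The underlying metric space is only assumed to satisfy local doubling and local Poincaré conditions.

*Key words and phrases*: capacity, fine connectedness, fine continuity, fine minimizer, local doubling, metric measure space, Newtonian space, nonlinear potential theory, $p$-harmonic function, Poincaré inequality, strong minimum principle, thin set.

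## 1. Introduction

Fuglede [13] showed that much of classical potential theory survives on finely open sets. A nonlinear counterpart, for equations of $p$-Laplace type on $\mathbf R^n$, was begun by Kilpeläinen–Malý [16] and Latvala [20], and has been carried over to metric spaces by Björn–Björn–Latvala [5]–[8].

The solutions in the nonlinear theory, called fine minimizers, are defined by minimizing energy and are therefore determined only up to sets of capacity zero. On an open set, Harnack's inequality selects a continuous representative. On a finely open set, all balls around a point may meet the complement, and it has been an open problem whether bounded fine minimizers have finely continuous representatives. In this paper we show that they do.

Throughout, $1<p<\infty$ and $X$ is a proper connected metric space with more than one point. It carries a complete Borel measure $\mu$ which is positive and finite on balls. We work under the local assumptions of Björn–Björn [3]: every point has a neighbourhood such that the doubling condition and a $p$-Poincaré inequality hold for all balls in it, with constants depending on the point.

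**Definition 1.1.** A set $E\subset X$ is *thin* at $x$ if, for some small $r_0>0$,
$$\int_0^{r_0}\biggl(\frac{\operatorname{cap}_p(E\cap B(x,r),B(x,2r))}{\operatorname{cap}_p(B(x,r),B(x,2r))}\biggr)^{1/(p-1)}\frac{dr}{r}<\infty .$$
A set $U$ is *finely open* if $X\setminus U$ is thin at every point of $U$. The finely open sets form the *fine topology*, and a finely connected finely open set is a *fine domain*.

Let $u$ be defined on a set whose complement is thin at $x$. It has the *fine limit* $L\in[-\infty,\infty]$ at $x$ if $\{u\notin I\}$ is thin at $x$ for every neighbourhood $I$ of $L$.

Fine superminimizers are defined in Section 2. The following is our main result.

**Theorem 1.2.** *Let $U$ be finely open and let $u$ be a fine superminimizer in $U$ which is bounded from below. Then $u$ has a fine limit $u^*(x)\in(-\infty,\infty]$ at every $x\in U$. The function $u^*$ is finely continuous in $U$, and $u^*=u$ q.e.*

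*In particular, every bounded fine minimizer has a finely continuous representative.*

Fine continuity at *quasievery* point holds for all Sobolev functions, so the content of the theorem is that there are no exceptional points. Example 7.1 shows that the bound from below cannot be omitted.

In the linear case, the result is part of Fuglede's theory. For superharmonic functions on open subsets of metric spaces, fine continuity is due to J. Björn [10] and Korte [18]. On finely open sets, it was obtained by Björn–Björn–Latvala for solutions of the Dirichlet problem with continuous Sobolev data [7], and for Perron solutions with uniformly continuous data [8]. The general case was left open there, and as far as we know it has remained so even on unweighted $\mathbf R^n$.

The same argument gives a result about ordinary open sets, which for the Laplacian is due to Brelot [11]. Note that nothing is assumed about the energy or the boundary values of $u$.

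**Theorem 1.3.** *Let $\Omega$ be open and let $X\setminus\Omega$ be thin at $x\in\partial\Omega$. Then every $p$-superharmonic function in $\Omega$ which is bounded from below has a fine limit at $x$.*

With a representative defined at every point, one can ask for a pointwise minimum principle.

**Theorem 1.4.** *If $u\ge0$ is a fine superminimizer in a fine domain $U$, then either $u^*\equiv0$ or $u^*>0$ everywhere in $U$.*

Our last result shows that there are plenty of fine domains.

**Theorem 1.5.** (a) *The fine topology is locally connected.*

(b) *If $U$ is a fine domain and $C_p(F)=0$, then $U\setminus F$ is a fine domain.*

In classical potential theory, Theorem 1.5 is due to Fuglede [12]. On unweighted $\mathbf R^n$, see Adams–Lewis [1], Heinonen–Kilpeläinen–Malý [14] and, for (b) and a related minimum principle, Latvala [21]. The fine connectedness criterion in Björn–Björn [4] relies on Latvala's theorem and is therefore stated only on unweighted $\mathbf R^n$.

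Our chaining of balls, especially in the proof of Theorem 1.5, resembles the argument by which Björn–Björn [3] pass from local to semilocal Poincaré inequalities. In each small ball, the Poincaré inequality singles out one dominant component or one dominant value, and balls with a large overlap must make nearly the same choice, see [3, Lemmas 4.10 and 4.11]. Their chains of balls are finite, so the loss at each link is harmless. We use an infinite chain of concentric balls from which a thin set has been cut out, and the losses then have to be summable.

For components, the loss is the relative capacity $\kappa$ of the holes, which leads to Theorem 1.5. For values, plain energy estimates lose $\kappa^{1/p}$, whereas thinness only controls $\kappa^{1/(p-1)}$. The right exponent is reached using test functions of the kind introduced by Kilpeläinen–Malý [17] and adapted to thin sets by Malý [22]. Their iteration gives a one-sided bound. The new step is to choose the dominant value in each ball by a maximization, which makes it almost monotone along the chain and controls the deviations on both sides of it.

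Section 2 contains the definitions. In Section 3 we prove estimates in a single perforated ball, and in Section 4 we chain them together. Theorems 1.2 and 1.3 are proved in Section 5, and Theorems 1.4 and 1.5 in Section 6. We conclude with an example and an extension to more general equations.

## 2. Newtonian spaces, thin sets and fine superminimizers

We follow the terminology of Björn–Björn [2]. The Newtonian space $N^{1,p}(X)$ consists of the everywhere defined functions $u\in L^p(X)$ which have an upper gradient in $L^p(X)$. The minimal $p$-weak upper gradient of $u$ is $g_u$. The Sobolev capacity is $C_p$, and q.e. means outside a set of zero capacity. Moreover,
$$\operatorname{cap}_p(A,\Omega)=\inf\int_X g_v^p\,d\mu,$$
with the infimum over all $v\in N^{1,p}(X)$ such that $v=1$ on $A$ and $v=0$ outside $\Omega$.

We use the following facts from [2, Chapters 1 and 2] without comment.

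- We have $g_u=g_v$ a.e. in $\{u=v\}$.
- On $p$-almost every curve $\gamma$, a Newtonian function is absolutely continuous, with $|(u\circ\gamma)'|\le g_u\circ\gamma$ a.e. Conversely, such a bound yields a $p$-weak upper gradient.
- A set of zero capacity is avoided by $p$-almost every curve.

For a ball $B$, let $\mu_B(F)=\mu(F\cap B)/\mu(B)$ and $w_B=\int w\,d\mu_B$. By [3, Theorem 5.1], for each $x\in X$ there are $R,C>0$, $q>p$ and $\lambda\ge1$ such that all balls $B=B(x,r)$ with $r\le R$ satisfy $\mu(2\lambda B)\le C\mu(B)$ and
$$\Bigl(\int|w-w_B|^q\,d\mu_B\Bigr)^{1/q}\le Cr\Bigl(\int g_w^p\,d\mu_{\lambda B}\Bigr)^{1/p},\qquad w\in N^{1,p}(\lambda B).\tag{2.1}$$
Below, $C$ denotes constants depending only on $p$ and on the local doubling and Poincaré constants at the point $x$ under consideration.

If $\mu_B(\{w=0\})\ge\tau>0$, then (2.1) gives
$$\int|w|^p\,d\mu_B\le \frac{Cr^p}{\tau}\int g_w^p\,d\mu_{\lambda B}.\tag{2.2}$$
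As $X$ is connected, for small $r$ there is a point at distance $3r/2$ from $x$. Applying (2.2) to $2B$ and decreasing $R$, we obtain
$$\int_B|w|^p\,d\mu\le Cr^p\int_B g_w^p\,d\mu\quad\text{if $w\in N^{1,p}(X)$ vanishes outside }B.\tag{2.3}$$

We also need the Lebesgue point theorem [3, Theorem 7.1]: if $w\in N^{1,p}(X)$, then
$$\lim_{r\to0}\int|w-w(x)|^p\,d\mu_{B(x,r)}=0\quad\text{for q.e. }x.\tag{2.4}$$

It is convenient to measure thinness by
$$\kappa(E,B)=\inf_v\int(v^p+r^pg_v^p)\,d\mu_B,\qquad B=B(x,r),$$
where $v\in N^{1,p}(B)$, $0\le v\le1$ and $v=1$ on $E\cap B$. This set function is monotone and finitely subadditive in $E$, it vanishes on sets of zero capacity, and $\kappa(X,B)=1$. For measurable $E$, the definition and (2.1) give
$$\mu_B(E)\le\kappa(E,B)\quad\text{and}\quad\mu_B(E)\le C\kappa(E,\lambda B)^{q/p}.\tag{2.5}$$

**Lemma 2.1.** *Let $0<\delta<1$ and $0<r\le R$. Then $E$ is thin at $x$ if and only if*
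$$\sum_{j=0}^\infty\kappa(E,B(x,\delta^jr))^{1/(p-1)}<\infty.$$
*In this case the sum tends to $0$ as $r\to0$.*

*Proof.* By (2.3) and multiplication by a Lipschitz cut-off function, small balls $B=B(x,s)$ satisfy
$$\frac{\kappa(E,B)}{C}\le\frac{s^p\operatorname{cap}_p(E\cap B,2B)}{\mu(B)}\le C\kappa(E,2B).$$
For $E=X$, this shows that $\operatorname{cap}_p(B,2B)$ is comparable to $s^{-p}\mu(B)$. By doubling, $\kappa(E,B(x,t))\le C_\delta\,\kappa(E,B(x,s))$ when $\delta s\le t\le s$. Both claims follow by comparing the sum with the integral in Definition 1.1. ∎

Thus finite unions of thin sets are thin, measurable thin sets have density zero, and fine limits are unique.

**Definition 2.2.** Let $W\subset X$ be arbitrary. A function $u\in N^{1,p}_{\rm loc}(X)$ is a *superminimizer on $W$* if
$$\int_{\varphi\ne0}g_u^p\,d\mu\le\int_{\varphi\ne0}g_{u+\varphi}^p\,d\mu\tag{2.6}$$
for all nonnegative $\varphi\in N^{1,p}(X)$ which have bounded support and vanish outside $W$.

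Let $U$ be finely open and let $u:U\to(-\infty,\infty]$ be bounded from below. Then $u$ is a *fine superminimizer* if for all $x\in U$ and $k\in\mathbf R$ there is a set $W\subset U$, with $X\setminus W$ thin at $x$, and a superminimizer on $W$ which equals $\min\{u,k\}$ in $W$. A bounded function $u$ is a *fine minimizer* if both $u$ and $-u$ are fine superminimizers.

Condition (2.6) depends only on the values of $u$ in $W$. A superminimizer which is bounded in $W$ can therefore be truncated outside $W$ and normalized so that $0\le u\le1$ in $X$.

**Remark 2.3.** This class contains all fine superminimizers in the sense of Björn–Björn–Latvala [7] which are bounded from below. They work under global assumptions and require $u\in N^{1,p}(V)$, together with (2.6) for all nonnegative $\varphi\in N^{1,p}_0(V)$, whenever $V\Subset U$ is a finely open $p$-strict subset. Here *$p$-strict* means that some function in $N_0^{1,p}(U)$ equals $1$ on $V$. Their class is closed under $u\mapsto\min\{u,k\}$.

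By [5, Lemma 3.3], each point of a finely open set lies in such a subset. Using this twice, we find finely open sets with $x\in W\Subset V\Subset U$, where $V$ is $p$-strict in $U$, and $\eta\in N^{1,p}_0(V)$ with $0\le\eta\le1$ and $\eta=1$ on $W$. Then $\eta\min\{u,k\}$ is a superminimizer on $W$.

## 3. Estimates in perforated balls

Fix $x\in X$ and $W\subset X$, and let $E=X\setminus W$. We begin with a Caccioppoli inequality. Similar test functions were used for upper gradients by Björn–Marola [9].

**Lemma 3.1.** *Let $u$ be a superminimizer on $W$ with $0\le u\le1$. Let $T:[0,1]\to[0,\infty)$ be nonincreasing, continuous and piecewise $C^1$. Let $\zeta\in N^{1,p}(X)$, $0\le\zeta\le1$, have bounded support and vanish on $E$. Then*
$$\int|T'(u)|\,(\zeta g_u)^p\,d\mu\le p\int T(u)\,(\zeta g_u)^{p-1}g_\zeta\,d\mu.\tag{3.1}$$

*Proof.* Let $\varphi=s\zeta^pT(u)$, with $s>0$ so small that $s|T'|\le1$. The chain rule along curves gives
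$$g_{u+\varphi}\le\bigl(1-s\zeta^p|T'(u)|\bigr)g_u+sp\,\zeta^{p-1}T(u)g_\zeta\quad\text{a.e.}$$
The finitely many break points of $T$ do not matter, since derivatives vanish a.e. on level sets. By (2.6), the integral of the $p$th power of the right-hand side, over a ball containing the support of $\zeta$, is at least its value for $s=0$. Its derivative at $s=0$ is thus nonnegative, which is (3.1). ∎

Let $\mathcal S(W)$ consist of all $u\in N^{1,p}_{\rm loc}(X)$, $0\le u\le1$, which satisfy (3.1) for all such $T$ and $\zeta$. If $u\in\mathcal S(W)$, $k\ge1$ and $0\le l\le1$, then also $\min\{ku,l\}\in\mathcal S(W)$. To see this, apply (3.1) to $t\mapsto T(\min\{kt,l\})-T(l)$. Moreover, the choice $T(t)=1-t$ and Hölder's inequality give
$$\int(\zeta g_u)^p\,d\mu\le p^p\int g_\zeta^p\,d\mu.\tag{3.2}$$

Let $\beta=(p-1)q/p$ and fix $\sigma$ with $p-1<\sigma<\min\{p,\beta\}$. Put
$$\alpha=\frac1\sigma-\frac1\beta>0\quad\text{and}\quad\|f\|_B=\Bigl(\int|f|^\sigma\,d\mu_B\Bigr)^{1/\sigma}.$$
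Since $\sigma$ may be less than $1$, we only have $\|f+h\|_B\le K(\|f\|_B+\|h\|_B)$, with $K=K(\sigma)\ge1$.

In the rest of this section,
$$B=B(x,r),\quad r\le R,\quad B'=(2\lambda)^{-1}B\quad\text{and}\quad\kappa(E,B)<\varepsilon^{p-1}.$$
We rescale the metric and the measure so that $r=1$ and $\mu(B)=1$. The estimates for $\kappa$, $\mu_{B'}$ and $\|\cdot\|_{B'}$ are unaffected by this.

Choose $v$ admissible for $\kappa(E,B)$ with $\int_B(v^p+g_v^p)\,d\mu\le\varepsilon^{p-1}$, and let
$$\theta=\min\{1,(2-4v)_+\}.$$
Then $\theta=0$ on $E\cap B$, and $\theta=1$ where $v\le\frac14$. Hence
$$\mu(\{\theta<1\})+\int_Bg_\theta^p\,d\mu\le C\varepsilon^{p-1}.\tag{3.3}$$
Let $\eta$ be $4$-Lipschitz, with $0\le\eta\le1$, $\eta=1$ on $\frac12B$ and $\eta=0$ outside $\frac34B$. For $u\in\mathcal S(W)$, put
$$\zeta=\eta\theta\quad\text{and}\quad\rho=\zeta g_u,$$
both extended by zero outside $B$.

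**Lemma 3.2.** *For $u\in\mathcal S(W)$ and $T$ as in Lemma 3.1,*
$$\int|T'(u)|\rho^p\,d\mu\le C\int T(u)\rho^{p-1}\,d\mu+CT(0)\varepsilon^{p-1}.\tag{3.4}$$

*Proof.* Since $g_\zeta\le4+g_\theta$ in $B$, it suffices by (3.1) to show that $\int\rho^{p-1}g_\theta\,d\mu\le C\varepsilon^{p-1}$.

Let $\zeta_1=\eta\min\{4v,1,2-2v\}$. It vanishes on $E$, and $g_{\zeta_1}\le16v+4g_v$. Thus (3.2) gives $\int(\zeta_1g_u)^p\,d\mu\le C\varepsilon^{p-1}$. At a.e. point where $g_\theta\ne0$, we have $\frac14<v<\frac12$ and hence $\zeta\le\eta=\zeta_1$. Hölder's inequality and (3.3) finish the proof. ∎

**Lemma 3.3.** *Let $u\in\mathcal S(W)$, $0\le l\le1$ and $a\ge\|u-l\|_B+\varepsilon$. Then*

(a) $\int\rho^{p-1}\,d\mu\le Ca^{p-1}$;

(b) $\kappa(\{|u-l|>t\},\frac12B)\le C(a/t)^{p-1}$ *for all $t>0$;*

(c) $\|(u-l)\chi_F\|_{B'}\le C\mu_{B'}(F)^\alpha a$ *for all measurable $F$.*

*Proof.* (a) Let $m=\sigma/(p-1)>1$ and $Y=1+|u-l|/a$, so that $\int_BY^\sigma\,d\mu\le C$. Using (3.4) with
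$$T(t)=\frac1a\int_t^1\Bigl(1+\frac{|s-l|}a\Bigr)^{-m}ds\le\frac2{m-1},$$
we get
$$\frac1a\int Y^{-m}\rho^p\,d\mu\le C\int\rho^{p-1}\,d\mu+Ca^{p-1}.$$
For $\delta>0$, considering the cases $\rho\ge aY^m/\delta$ and $\rho<aY^m/\delta$ shows that
$$\rho^{p-1}\le\frac\delta aY^{-m}\rho^p+\delta^{1-p}a^{p-1}Y^\sigma .$$
Integrate this over $B$, choose $\delta$ small and absorb the finite term $\int\rho^{p-1}\,d\mu$.

(b) We may assume that $a<t<1$, since $\kappa\le1$ and the set is empty when $t\ge1$. Let $S(s)=\min\{|s-l|/t,1\}$. By (a) and (3.4) with $T(s)=\int_s^1|S'|\le2$,
$$\frac1t\int_{|u-l|<t}\rho^p\,d\mu\le Ca^{p-1}.$$
The function $w=1-\theta(1-S(u))$ equals $1$ where $|u-l|>t$. In $\frac12B$ it satisfies
$$0\le w\le S(u)+\chi_{\{\theta<1\}}\quad\text{and}\quad g_w\le t^{-1}\rho\,\chi_{\{|u-l|<t\}}+g_\theta .$$
Moreover, $\int_BS(u)^p\,d\mu\le\int_BS(u)^\sigma\,d\mu\le(a/t)^\sigma\le(a/t)^{p-1}$, and $\varepsilon\le a/t$. Together with (3.3), this proves (b).

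(c) Since $\lambda B'=\frac12B$, part (b) and (2.5) give $\mu_{B'}(\{|u-l|>t\})\le C(a/t)^\beta$. As $\sigma<\beta$,
$$\int_F|u-l|^\sigma\,d\mu_{B'}\le\int_0^\infty\sigma t^{\sigma-1}\min\{\mu_{B'}(F),C(a/t)^\beta\}\,dt\le Ca^\sigma\mu_{B'}(F)^{1-\sigma/\beta}.\qquad∎$$

Applying Lemma 3.3 to $\min\{u,l\}$, we see that if $a\ge\|(l-u)_+\|_B+\varepsilon$, then
$$\int_{u\le l}\rho^{p-1}\,d\mu\le Ca^{p-1}\quad\text{and}\quad\|(l-u)_+\chi_F\|_{B'}\le C\mu_{B'}(F)^\alpha a.\tag{3.5}$$

The next lemma is a form of Moser's logarithmic estimate.

**Lemma 3.4.** *Let $u\in\mathcal S(W)$, $0\le l\le1$ and $a\ge\|(l-u)_+\|_B+\varepsilon$. If $\mu_{B'}(\{u\le l+a\})\ge\tau>0$, then*
$$\mu_{B'}(\{u>l+Ma\})\le\frac{C}{\tau\log M}\quad\text{for }M\ge2.$$

*Proof.* We may assume that $Ma<1$, as otherwise the set is empty. Let $Z=1+(u-l)_+/a$ and $h=\zeta g_{\log Z}$. Use (3.4) with $T(t)=(1+(t-l)_+/a)^{1-p}$, and estimate the integral over $\{u\le l\}$ by (3.5). After division by $a^{p-1}$, we obtain
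$$\int h^p\,d\mu\le C\int h^{p-1}\,d\mu+C,$$
and hence $\int h^p\,d\mu\le C$.

Let $w=\theta\log Z$. In $\frac12B$ we have $g_w\le h+\log(1+1/a)\,g_\theta$. Since $a^{p-1}\log^p(1+1/a)\le C$ and $\varepsilon\le a$, it follows from (3.3) that $\int_{\frac12B}g_w^p\,d\mu\le C$. Also $w\le\log2$ in $\{u\le l+a\}$, so (2.1) gives $w_{B'}\le C/\tau$. Finally,
$$\{u>l+Ma\}\cap B'\subset\{w>\log M\}\cup\{\theta<1\},$$
and $\mu(\{\theta<1\})\le Ca^{p-1}\le CM^{1-p}$. Chebyshev's inequality completes the proof. ∎

The last lemma is a version of the component argument in [3, Lemma 4.10] which allows for holes. Compare also the capacity inequality of Adams–Lewis [1].

**Lemma 3.5.** *Let $G$ be measurable, with $\mu_{B'}(X\setminus G)\ge\tau>0$. If $g_\theta$ is a $p$-weak upper gradient of $\theta\chi_G$ in $\frac12B$, then $\kappa(G,B')\le C\varepsilon^{p-1}/\tau$.*

*Proof.* By (2.2) and (3.3), $\int(\theta\chi_G)^p\,d\mu_{B'}\le C\varepsilon^{p-1}/\tau$. Now use $\theta\chi_G+1-\theta$ as a test function for $\kappa(G,B')$. ∎

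## 4. Existence of fine limits

We now chain the estimates from Section 3. Given $x$ and $r\le R$, let $B_j=B(x,(2\lambda)^{-j}r)$, so that $B_j'=B_{j+1}$.

**Proposition 4.1.** *Let $u\in\mathcal S(W)$ and assume that $E=X\setminus W$ is thin at $x$. Then $u$ has a fine limit $L$ at $x$. Moreover, for all $0\le l\le1$,*
$$L\ge l-\Lambda\|(l-u)_+\|_{B_0}-\Lambda\sum_{j=0}^\infty\kappa(E,B_j)^{1/(p-1)},\tag{4.1}$$
*where $\Lambda\ge1$ depends only on $p$ and the local doubling and Poincaré constants at $x$.*

*Proof.* By Lemma 2.1, we can choose a summable sequence $\varepsilon_j>\kappa(E,B_j)^{1/(p-1)}$. With $\Lambda$ to be fixed in Step 1, define
$$\Phi_j=\max_{0\le l\le1}\bigl(l-\Lambda\|(l-u)_+\|_{B_j}\bigr)\in[0,1].$$
(Functionals of this form are known as higher moment risk measures, see Krokhmal [19].) Let $l_j$ be a point where the maximum is attained, and put $a_j=\|(l_j-u)_+\|_{B_j}$. Thus $\Phi_j=l_j-\Lambda a_j$.

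*Step 1. The levels $l_j$ converge.* Let $l'=l_j-\frac14\Lambda a_j$, which lies in $[0,1]$ since $\Phi_j\ge0$. By Chebyshev's inequality and doubling, $F=\{u<l'\}$ satisfies $\mu_{B_{j+1}}(F)\le C\Lambda^{-\sigma}$. (If $a_j=0$, then $F\cap B_j$ is a null set.) Hence (3.5) gives
$$\|(l'-u)_+\|_{B_{j+1}}\le\|(l_j-u)_+\chi_F\|_{B_{j+1}}\le C\Lambda^{-\sigma\alpha}(a_j+\varepsilon_j).$$
Fix $\Lambda\ge1$ so that $C\Lambda^{-\sigma\alpha}\le\frac14$. Using $l'$ as a competitor for $\Phi_{j+1}$, we get
$$\Phi_{j+1}\ge\Phi_j+\tfrac12\Lambda a_j-\tfrac14\Lambda\varepsilon_j.\tag{4.2}$$

Since $0\le\Phi_j\le1$, it follows that $\sum_ja_j<\infty$. The sequence $\Phi_j+\frac14\Lambda\sum_{i<j}\varepsilon_i$ is nondecreasing and bounded, so $\sum_j|\Phi_{j+1}-\Phi_j|<\infty$. Consequently,
$$\sum_j|l_{j+1}-l_j|<\infty .$$
Let $L=\lim_j l_j=\lim_j\Phi_j$. By (4.2),
$$L\ge\Phi_0-\Lambda\sum_j\varepsilon_j.\tag{4.3}$$

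*Step 2. A fixed portion of $B_j$ lies almost below the level $l_j$.* Let $\tau=(2K\Lambda)^{-\sigma}$. We claim that
$$\mu_{B_j}(\{u\le l_j+s\})\ge\tau\quad\text{if }s>0\text{ and }s\ge2K\Lambda a_j.\tag{4.4}$$
This is clear if $l_j+s\ge1$. Otherwise $l_j+s$ is a competitor for $\Phi_j$, and $\Phi_j\le l_j$. Since
$$(l_j+s-u)_+\le(l_j-u)_++s\chi_{\{u\le l_j+s\}},$$
we obtain
$$\frac s\Lambda\le\|(l_j+s-u)_+\|_{B_j}\le Ka_j+Ks\,\mu_{B_j}(\{u\le l_j+s\})^{1/\sigma}.$$
As $Ka_j\le s/(2\Lambda)$, this proves (4.4).

*Step 3. The oscillations $\omega_j=\|u-l_j\|_{B_j}$ are summable.* Put
$$b_j=a_j+\varepsilon_j+|l_{j+1}-l_j|+2K\Lambda a_{j+1}.$$
By Step 1, $\sum_jb_j<\infty$. Applying (4.4) in $B_{j+1}$, with $s=b_j-|l_{j+1}-l_j|$, gives
$$\mu_{B_{j+1}}(\{u\le l_j+b_j\})\ge\tau.$$
Lemma 3.4, with $l=l_j$ and $a=b_j$, then shows that $F_j=\{u>l_j+Mb_j\}$ satisfies $\mu_{B_{j+1}}(F_j)\le C/\log M$. We have the pointwise estimate
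$$|u-l_{j+1}|\le|u-l_j|\chi_{F_j}+(l_j-u)_++(M+1)b_j .$$
Using Lemma 3.3(c) for the first term and doubling for the second, we get
$$\omega_{j+1}\le C(\log M)^{-\alpha}(\omega_j+\varepsilon_j)+CMb_j .$$
For a fixed large $M$, this reads $\omega_{j+1}\le\frac12\omega_j+Cb_j$. Hence $\sum_j\omega_j<\infty$.

*Step 4. The level sets are thin.* Let $t>0$. For large $j$, we have $\{|u-L|>2t\}\subset\{|u-l_j|>t\}$. Lemma 3.3(b) therefore yields
$$\kappa\bigl(\{|u-L|>2t\},\tfrac12B_j\bigr)^{1/(p-1)}\le\frac{C(\omega_j+\varepsilon_j)}t,$$
which is summable. By Lemma 2.1, $L$ is the fine limit of $u$ at $x$. In particular, $L$ does not depend on the choice of $\varepsilon_j$, and (4.1) follows from (4.3). ∎

## 5. Fine continuity

To identify the fine limits with the values of the function, we need the Kellogg property. Under global assumptions, Corollary 5.2 below is known from Björn–Björn–Latvala [6]. We include a proof under local assumptions, based on Proposition 4.1 and (2.4).

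**Lemma 5.1.** *Let $E\subset X$. There are countably many functions $\eta_i\in N^{1,p}(X)$, $0\le\eta_i\le1$, which have bounded support and vanish on $E$, with the following property. Whenever $E$ is thin at $x$, one of the sets $\{\eta_i<1\}$ is thin at $x$.*

*Proof.* Let $D$ range over the balls with rational radii and centres in a countable dense set. Let $h_D$ minimize $\int g_h^p\,d\mu$ among all $h\in N^{1,p}(X)$ such that $0\le h\le1$, $h=1$ on $E\cap D$ and $h=0$ outside $2D$.

Such a minimizer exists. Indeed, by Mazur's and Fuglede's lemmas, convex combinations of a minimizing sequence converge q.e. to a Newtonian function whose energy is at most the infimum, see [2, Lemma 6.2]. It only remains to modify this function on a set of zero capacity.

Comparison with $(h_D-\varphi)_+$ shows that $u_D=1-h_D$ is a superminimizer on $D\setminus E$. Let $\psi_D$ be Lipschitz, with $0\le\psi_D\le1$, $\psi_D=1$ on $\frac12D$ and $\psi_D=0$ outside $D$. Put
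$$\eta_D=\psi_D\min\{2u_D,1\}.$$
This function vanishes on $E$.

Now let $E$ be thin at $x$ and let $r$ be small. Choose $D$ with centre in $B(x,r/4)$ and radius between $5r/4$ and $3r/2$. Then $x\in\frac12D$ and $B(x,r)\subset D\subset2D\subset B(x,4r)$. Multiplying test functions for $\kappa(E,B(x,4r))$ by a Lipschitz cut-off function gives competitors for $h_D$. Together with (2.3), this yields
$$\|h_D\|_{B(x,r)}^p\le\frac{Cr^p}{\mu(B(x,4r))}\int g_{h_D}^p\,d\mu\le C\kappa(E,B(x,4r)).$$
By Lemma 2.1 and (4.1) with $l=1$, the fine limit of $u_D$ at $x$ exceeds $\frac12$ if $r$ is small enough. Hence $\{u_D<\frac12\}$ is thin at $x$, and so is $\{\eta_D<1\}$. ∎

**Corollary 5.2.** (a) *For every $E\subset X$, the set $\{x\in E:E\text{ is thin at }x\}$ has zero capacity.*

(b) *Every finely open set $U$ is measurable, and $\gamma^{-1}(U)$ is relatively open for $p$-almost every curve $\gamma$. If $U\ne\varnothing$, then $\mu(U)>0$.*

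*Proof.* Let $\eta_i$ be given by Lemma 5.1, and let $N$ be the set of points where (2.4) fails for some $\eta_i$. Then $C_p(N)=0$. If $E$ is thin at $x\notin N$, then some set $\{\eta_i<1\}$ has density zero at $x$. Thus $\eta_i(x)=1$ and $x\notin E$, which proves (a).

For $E=X\setminus U$, the same observation shows that $U$ is the union of the sets $\{\eta_i>0\}$ and a subset of $N$. Hence $U$ is measurable. Moreover, $p$-almost every curve avoids $N$ and has all $\eta_i$ continuous along it. Finally, $U$ has density one at each of its points. ∎

*Proof of Theorem 1.2.* Let $x\in U$. By Definition 2.2, Lemma 3.1 and Proposition 4.1, each $\min\{u,k\}$ has a fine limit $L_k$ at $x$. Clearly $L_k=\min\{L_{k'},k\}$ for $k<k'$. It follows that $u^*(x)=\lim_{k\to\infty}L_k$ is the fine limit of $u$ at $x$.

For rational $a<b$, let
$$F=\{x\in U:u(x)<a\text{ and }u^*(x)>b\}.$$
The set $\{u<a\}$, and hence $F$, is thin at every point of $F$. So $C_p(F)=0$, by Corollary 5.2(a). The same argument applies with the inequalities reversed, and thus $u^*=u$ q.e.

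Finally, let $I\subset[-\infty,\infty]$ be open. The complement of $\{x\in U:u^*(x)\in I\}$ differs from
$$(X\setminus U)\cup\{x\in U:u(x)\notin I\}$$
by a set of zero capacity. It is therefore thin at each $x$ with $u^*(x)\in I$. Hence $u^*$ is finely continuous. ∎

*Proof of Theorem 1.3.* The truncations $\min\{u,k\}$ of a $p$-superharmonic function belong to $N^{1,p}_{\rm loc}(\Omega)$ and satisfy (2.6) for all nonnegative $\varphi\in N^{1,p}(X)$ vanishing outside $\Omega$, see [2, Chapters 7 and 9] and [3, Section 10]. As in the previous proof, it is enough to treat these truncations. We may thus assume that $0\le u\le1$.

Lemma 5.1 provides $\eta\in N^{1,p}(X)$, $0\le\eta\le1$, which vanishes outside $\Omega$ and is such that $W=\{\eta=1\}$ has complement thin at $x$. Newtonian functions are quasicontinuous, by [3, Theorem 9.1]. Hence $\eta$ is a limit in $N^{1,p}(X)$ of functions $0\le\zeta_k\le1$ with compact support in $\Omega$, see [2, Chapter 5]. The proof of (3.2) applies to each $\zeta_k$, and Fatou's lemma gives $\eta g_u\in L^p(\Omega)$.

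Extend $\eta u$ and $\eta g_u$ by zero. Then $\eta g_u+g_\eta$ is a $p$-weak upper gradient of $\eta u$ in $X$. Indeed, on curves along which $\eta>0$ this is the product rule, and on curves containing a zero of $\eta$ it follows from $0\le\eta u\le\eta$. Thus $\eta u\in N^{1,p}(X)$. It equals $u$ in $W$ and is therefore a superminimizer on $W$. Proposition 4.1 concludes the proof. ∎

## 6. The strong minimum principle and connectedness

*Proof of Theorem 1.4.* By Theorem 1.2, the set $\{u^*=0\}$ is relatively finely closed in $U$. We show that it is finely open.

Let $u^*(x)=0$. Choose $W$, with $E=X\setminus W$ thin at $x$, and $w\in\mathcal S(W)$ such that $w=\min\{u,1\}$ in $W$. Since $u^*=u$ q.e., it suffices to show that $G=\{w>0\}$ is thin at $x$.

Each $\min\{kw,1\}$, $k\ge1$, belongs to $\mathcal S(W)$ and has fine limit $0$ at $x$. Apply (4.1) to it, with $l=1$ and with $B_j$ as the first ball, and let $k\to\infty$. This gives
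$$\Lambda\,\mu_{B_j}(\{w=0\})^{1/\sigma}\ge1-\Lambda\sum_{i\ge j}\kappa(E,B_i)^{1/(p-1)}\ge\frac12\quad\text{for large }j.\tag{6.1}$$

Let $\varepsilon_j>\kappa(E,B_j)^{1/(p-1)}$ be summable, and let $\theta$ and $\zeta$ be the functions from Section 3 for $B=B_j$. Using (3.1) with $T(t)=(t+\delta)^{1-p}$, together with Hölder's inequality, we get
$$\int\Bigl(\frac{\zeta g_w}{w+\delta}\Bigr)^pd\mu\le C\int g_\zeta^p\,d\mu\quad\text{for all }\delta>0.$$
As $\delta\to0$, the functions
$$\theta\,\frac{\log(1+w/\delta)}{\log(1+1/\delta)}$$
converge pointwise to $\theta\chi_G$. By the last estimate, they have $p$-weak upper gradients $g_\theta+h_\delta$ in $\frac12B_j$, where $h_\delta\to0$ in $L^p$. Fuglede's lemma shows that $g_\theta$ is a $p$-weak upper gradient of $\theta\chi_G$ in $\frac12B_j$.

Lemma 3.5 and (6.1) now give $\kappa(G,B_{j+1})\le C\varepsilon_j^{p-1}$ for large $j$. So $G$ is thin at $x$. ∎

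The next lemma is the overlap argument in its simplest form. It is important that $j_0$ does not depend on the splitting.

**Lemma 6.1.** *Let $U$ be finely open and $x\in U$. Then there is $j_0$ with the following property. If $U$ is the disjoint union of two finely open sets $G$ and $H$ and a set $F$ of zero capacity, then one of $G$ and $H$ is thin at $x$ and has $\mu_{B_j}$-measure at most $\frac12$ for all $j>j_0$.*

*Proof.* Let $\varepsilon_j>\kappa(X\setminus U,B_j)^{1/(p-1)}$ be summable, and let $\theta$ be the function from Section 3 for $B=B_j$ and $E=X\setminus U$. We first check that
$$g_\theta\text{ is a $p$-weak upper gradient of }\theta\chi_G\text{ and of }\theta\chi_H\text{ in }B_j.\tag{6.2}$$
By Corollary 5.2(b), $p$-almost every curve along which $\theta>0$ lies entirely in $G$ or entirely in $H$. On such curves the upper gradient inequality is clear. On curves containing a zero of $\theta$, it follows by splitting the curve at that zero and using $0\le\theta\chi_G,\theta\chi_H\le\theta$.

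One of the sets $G$ and $H$, call it $S_j$, has $\mu_{B_{j+1}}$-measure at most $\frac12$. By Lemma 3.5,
$$\kappa(S_j,B_{j+1})\le C\varepsilon_j^{p-1}.$$
Let $D_j$ be the other set. Since $X\setminus D_j=S_j\cup F\cup(X\setminus U)$, we get from (2.5) that
$$\mu_{B_{j+1}}(X\setminus D_j)\le C\varepsilon_j^{p-1}.$$
By doubling, there is thus $j_0$, depending only on $U$ and $x$, such that for $j\ge j_0$ both $D_j$ and $D_{j+1}$ fill more than half of $B_{j+2}$. They then intersect, and so $D_j=D_{j+1}$. Hence $S_j$ is the same set for all $j\ge j_0$, and it is thin at $x$ by Lemma 2.1. ∎

*Proof of Theorem 1.5.* We begin with (b). We may assume that $F\subset U$. Clearly $U\setminus F$ is finely open. Suppose that it is the disjoint union of finely open sets $G$ and $H$, and let
$$G'=\{x\in U:X\setminus G\text{ is thin at }x\},\qquad H'=\{x\in U:X\setminus H\text{ is thin at }x\}.$$
These sets are disjoint, since $X$ is nowhere thin, and they cover $U$ by Lemma 6.1. As $G\subset G'$ and $H\subset H'$, they are finely open. Thus one of them is empty, and so is the corresponding set $G$ or $H$.

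For (a), let $U$ be finely open and $x\in U$. We may assume that $U$ is bounded. Call $G\subset U$ *clopen* if both $G$ and $U\setminus G$ are finely open. Let $m$ be the infimum of $\mu(G)$ over all clopen sets containing $x$. Finite intersections of clopen sets are clopen, so there is a decreasing sequence of clopen sets $G_k\ni x$ with $\mu(G_k)\to m$. Put
$$G=\bigcap_kG_k,\qquad H_k=U\setminus G_k\qquad\text{and}\qquad H=\bigcup_kH_k.$$
The set $H$ is finely open. We show that $G$ is finely open too.

Let $y\in G$ and apply Lemma 6.1 at $y$. None of the sets $G_k$ is thin at $y$. Hence $\mu_{B_j}(H_k)\le\frac12$ for all $k$ and all $j>j_0$, and therefore $\mu_{B_j}(H)\le\frac12$ for $j>j_0$. Property (6.2) passes from $\theta\chi_{H_k}$ to the pointwise limit $\theta\chi_H$. Lemma 3.5 thus gives $\kappa(H,B_{j+1})\le C\varepsilon_j^{p-1}$ for $j\ge j_0$. So $H$, and with it $X\setminus G$, is thin at $y$.

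We have shown that $G$ is clopen, with $x\in G$ and $\mu(G)=m$. Suppose that $G$ is the disjoint union of finely open sets $A\ni x$ and $A'$. Then $A$ is clopen, so $\mu(A)\ge m$ and $\mu(A')=0$. By Corollary 5.2(b), $A'$ is empty. Thus $G$ is a fine domain with $x\in G\subset U$. ∎

## 7. Sharpness and more general equations

The following example shows that finite energy cannot replace the bound from below in Theorems 1.2 and 1.3, even in the linear case.

**Example 7.1.** Let $X=\mathbf R^3$ be unweighted, $p=2$ and $x_j=(4^{-j},0,0)$, $j\ge1$. Put
$$U=B(0,1)\setminus\bigcup_{j=1}^\infty\overline{B(x_j,8^{-j})}\quad\text{and}\quad u(x)=\sum_{j=1}^\infty\frac{(-1)^j4^{-j}}{|x-x_j|},$$
with $u(0)=0$. The $j$th hole has relative capacity comparable to $2^{-j}$ at scale $4^{-j}$, so $U$ is finely open.

The function $u$ is harmonic in the open set $U\setminus\{0\}$. The gradient of its $j$th term has $L^2(U)$-norm at most $C2^{-j/2}$, and $\{0\}$ has zero capacity. Hence $u\in N^{1,2}(U)$ is a fine minimizer in the sense of [7].

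In $B(x_k,4^{-k}/2)$, the terms with $j>k$ have a uniformly bounded sum, while those with $j<k$ equal $(-1)^j+O(4^{j-k})$. It follows that $(-1)^ku\ge1$ in $U\cap B(x_k,c4^{-k})$, for some $c>0$ independent of $k$. Both $\{u\ge1\}$ and $\{u\le-1\}$ therefore have positive upper density at $0$. Thus no representative of $u$ has a fine limit there, finite or infinite.

**Remark 7.2.** In the proofs of Theorems 1.2–1.4, the minimizing property of $u$ was used only through (3.1), and the value of the constant in that inequality is irrelevant. Consider a supersolution of $-\operatorname{div}\mathcal A(x,\nabla u)=0$ on $\mathbf R^n$ with a $p$-admissible weight $w$, as in Heinonen–Kilpeläinen–Martio [15], where
$$\mathcal A(x,\xi)\cdot\xi\ge c_1w(x)|\xi|^p\quad\text{and}\quad|\mathcal A(x,\xi)|\le c_2w(x)|\xi|^{p-1}.$$
Testing with $\zeta^pT(u)$ gives (3.1) with the constant $pc_2/c_1$. Theorems 1.2–1.4 therefore hold for these equations as well, with (2.6) replaced by the supersolution inequality.
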